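\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Exp}{\operatorname{\mathbf{E}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Fix}{\textnormal{\textsc{Fixation}}}

\title{The Moran Process on Directed Graphs\\ and the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process, a mutation of fitness $r$ spreads through a population that occupies the vertices of a graph, until it either takes over (fixation) or disappears.
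The basic computational problem of evolutionary graph theory is to find the probability of fixation.
On undirected graphs, it can be estimated by simulation.
On directed graphs the process may run for exponentially many steps, and the best general upper bound has been polynomial space.
Closely related models are PSPACE-complete.

We show that the problem drops to the polynomial hierarchy as soon as $r$ is subject to an inverse-polynomial tolerance.
For every strongly connected weighted digraph, a polynomial-time algorithm with a $\Sigma_3^p$ oracle returns the fixation probability of some fitness within a factor $1+\epsilon$ of $r$.
For all but a small fraction of the values of $r$, this is an approximation of the fixation probability at $r$ itself.
The same problem is NP-hard.
Hence it can be solved in polynomial time if and only if $\mathrm{P}=\mathrm{NP}$, and it is neither PSPACE-hard nor \#P-hard unless the hierarchy collapses.
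The main tool is a compression theorem: up to a small change of fitness, exponentially many steps of the process can be described by a nondeterministic circuit of polynomial size.
\end{abstract}

\section{Introduction}

Lieberman et al.~\cite{LHN} extended Moran's model of evolution~\cite{Moran} to populations with spatial structure.
The structure is a weighted digraph $G=(V,w)$ on $n$ vertices, where $w$ is a stochastic matrix whose positive entries form a strongly connected graph.
Every vertex holds a \emph{mutant}, of fitness $r>0$, or a \emph{non-mutant}, of fitness~1.
A step consists of drawing a vertex $u$ with probability proportional to fitness, drawing $v$ with probability $w(u,v)$, and giving $v$ the type of $u$.
Unweighted graphs are the case where $w(u,\cdot)$ is uniform on the out-neighbors of $u$.
Eventually one type is left.
We write $\rho_G^S(r)$ for the probability that this is the mutant type when the initial set of mutants is $S$, and $\rho_G(r)$ for its average over the $n$ singletons.

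Much of the literature asks how $\rho_G(r)$ depends on $G$.
There are \emph{strong amplifiers}, on which it tends to~1 for every fixed $r>1$, and \emph{strong suppressors}, on which it tends to~0.
Strong amplifiers were first found among digraphs~\cite{LHN,Galanis}, and Giakkoupis~\cite{Gia} showed that both kinds exist among undirected graphs (see also~\cite{Incubators,GLR}).
Each of these results rests on an analysis tailored to one family of graphs.
One would like to be able to evaluate an arbitrary population structure.

For undirected unweighted graphs and $r\geq1$ this is possible.
D\'iaz et al.~\cite{DGMRSS} proved that the process ends after polynomially many steps in expectation, so simulation gives an approximation scheme.
For digraphs the same approach fails, because the process can take exponential time~\cite{DGRS}.
What remains is a linear system with $2^n$ unknowns, which can be solved in polynomial space.
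As far as we know, no better upper bound has been available for any form of approximation on general digraphs, and the complexity of the problem is noted as open in~\cite{Positional}.

There was reason to suspect that polynomial space is the right answer.
A system that runs for exponential time has time to carry out a long computation.
Indeed, Ibsen-Jensen et al.~\cite{ICN} proved that approximating the fixation probability is PSPACE-complete when the fitness of an individual depends on its neighbors.

\subsection{Our Contribution}

We show that the classic process is different.
It cannot sustain a general polynomial-space computation that tolerates a small change of fitness, unless the polynomial hierarchy collapses.

We measure error as in backward error analysis.
The problem \Fix\ takes as input $G$, a set $S$, a fitness $r>0$, and a tolerance $0<\epsilon\leq1$.
The weights and $r$ are rationals written in binary, and $1/\epsilon$ is an integer written in unary.
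The task is to output a number $z$ with
\[
    \rho_G^S\big(r/(1+\epsilon)\big)\ \leq\ z\ \leq\ \rho_G^S\big((1+\epsilon)r\big).
\]
Since $\rho_G^S$ is continuous and nondecreasing, $z$ is then the \emph{exact} fixation probability for a fitness within a factor $1+\epsilon$ of $r$.
This is meaningful even when fixation or extinction is exponentially unlikely.
Averaging over singletons solves the same problem for $\rho_G$.

\begin{theorem}
    \label{thm:main}
    \Fix\ can be solved in deterministic polynomial time with an oracle for $\Sigma_3^p$.
\end{theorem}

The theorem applies to all graphs, directed or not, weighted or not, and to both advantageous and deleterious mutations.
A short reduction shows that the tolerance does not make the problem easy, even when it is a large constant.

\begin{theorem}
    \label{thm:hard}
    Fix $1<r_1<r_2$.
    Given a weighted digraph $G$, it is NP-hard to distinguish the case $\rho_G(r_2)\leq 1.1/n$ from the case $\rho_G(r_1)\geq 1.9/n$.
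\end{theorem}

Recall that the polynomial hierarchy equals P if $\mathrm{P}=\mathrm{NP}$, equals BPP if $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{Zachos}, and is contained in $\mathrm{P}^{\#\mathrm{P}}$~\cite{Toda}.
The two theorems therefore give the following.

\begin{corollary}
    \Fix\ has a polynomial-time algorithm if and only if $\mathrm{P}=\mathrm{NP}$, and a bounded-error randomized one if and only if $\mathrm{NP}\subseteq\mathrm{BPP}$.
    It is neither \#P-hard nor PSPACE-hard under polynomial-time Turing reductions, unless the polynomial hierarchy collapses.
\end{corollary}

Strong amplifiers and suppressors are defined by their behavior at every fixed $r>1$, so the tolerance costs nothing in telling them apart.
More generally, a monotone function can be steep only on a small set, and so Theorem~\ref{thm:main} gives an approximation in the usual sense for most fitness values.

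\begin{corollary}
    \label{cor:typical}
    Given $G$, $S$, $R\geq2$ and $0<\eta<1$, one can choose $1/\epsilon$ polynomial in the size of $G$, $\log R$ and $1/\eta$, so that the following holds.
    For all $r\in[1/R,R]$, except when $\ln r$ lies in a set of measure at most $\eta$, every valid output of \Fix\ is within a factor $e^\eta$ of $\rho_G^S(r)$.
\end{corollary}

Theorem~\ref{thm:main} follows from a structural result (Theorem~\ref{thm:compress}).
It says that the effect of $2^k$ steps, on all initial sets at once, is captured by a nondeterministic circuit of size polynomial in $n$ and $k$.
A list of typical trajectories would not do, because an event of exponentially small probability in one time window becomes decisive after exponentially many windows.
Our circuit describes a run by a small tree.
The tree follows the rare events that matter down to single steps, and fills the time between them with stored samples.
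A sequence of such circuits, one for each $k$, is a certificate that can be checked one doubling at a time.

The tolerance is essential to our proof.
We claim no upper bound for a worst-case fitness that must be respected exactly.

\subsection{Other Related Work}

The approximation scheme for undirected graphs was accelerated in~\cite{CIN} and~\cite{GLR}; the latter uses the harmonic volume bound of~\cite{Gia} to stop simulations early.
Brewster et al.~\cite{BNT} identified digraphs on which simulation is still efficient, including all unweighted digraphs when $r\geq n^2$.
Allen et al.~\cite{Allen} compute the first-order effect of selection at $r=1$ in polynomial time.
For frequency-dependent fitness, NP-hardness appears already in~\cite{LHN}.

We use several known ideas.
The description of the process by random Boolean matrices, and its dual, come from Harris's theory of additive processes~\cite{Harris}.
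Sprinkling, and the Margulis--Russo formula that relates pivotal events to derivatives~\cite{Russo}, are standard in percolation.
That small influence forces structure is the theme of theorems of Friedgut~\cite{Friedgut} and Hatami~\cite{Hatami}, but their descriptions have size exponential in the influence, which is too large here.
Our truncated second moment argument is in the spirit of the proof of the spread lemma in~\cite{MNSZ}.
Alternating squaring with compression is familiar from Laplacian solvers~\cite{PS}.
The counting tools are due to Sipser, Stockmeyer and Goldwasser~\cite{Sipser,Stockmeyer,GS}.

\paragraph{Road-map:}
Sec.~\ref{sec:prelims} sets up the matrix description of the process.
The compression theorem is proved in Sec.~\ref{sec:compress}, and the upper bound is derived from it in Sec.~\ref{sec:upper}.
Sec.~\ref{sec:hard} contains the hardness proof, and Sec.~\ref{sec:conclusion} lists open problems.

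\section{Preliminaries}
\label{sec:prelims}

We write $\Exp[U;\FF]$ for the expectation of $U$ times the indicator of the event $\FF$.

\paragraph{Matrices and tests.}
Let $\MM$ be the set of Boolean $V\times V$ matrices, with Boolean product $AB$, entrywise maximum $A\vee B$, and entrywise order.
A matrix $A$ maps $S\subseteq V$ to $SA=\{v\colon A(u,v)=1\text{ for some }u\in S\}$.
A \emph{test} is a pair $(S,Y)$ of subsets of $V$, and $A$ \emph{passes} it if $SA\cap Y\neq\emptyset$.
For a law $\mu$ on $\MM$, let $\mu(S,Y)$ be the probability of passing.
We write $\mu\preceq_\delta\nu$ if $\mu(S,Y)\leq\nu(S,Y)+\delta$ for all tests, and omit $\delta$ when it is~0.

Let $\mu*\nu$ be the law of the product of independent samples, and $\mu^m$ the $m$-fold product.
When one factor of a product is fixed, a test on the product is a test on the other factor.
Replacing the factors one at a time gives
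\begin{equation}
    \label{eq:conv}
    \mu\preceq_\delta\mu'\ \text{ and }\ \nu\preceq_\delta\nu'
    \quad\Longrightarrow\quad
    \mu*\nu\preceq_{2\delta}\mu'*\nu'.
\end{equation}

\paragraph{Steps.}
Fix $0<c<1$.
For $1\leq y\leq 1/c$, the law $\sigma_y$ of a \emph{step} is as follows.
Choose $(u,v)$ with probability $w(u,v)/n$, and start from the identity matrix.
With probability $c/y$, replace column $v$ by the indicator of $u$ (a \emph{copy}).
With probability $c(y-1/y)$, set entry $(u,v)$ to~1 (an \emph{infection}).
Otherwise do nothing.

Given $(u,v)$, a mutant at $u$ converts $v$ with probability $cy$, and a non-mutant does so with probability $c/y$.
So, apart from steps that change nothing, $S\mapsto SA$ is the Moran process with fitness $y^2$.
In particular, $\sigma_y^m(S,V)$ is the probability that some mutant is left after $m$ steps, and it decreases to $\rho_G^S(y^2)$.

The next lemma says that raising the fitness raises the odds of every test at a guaranteed rate, whatever the number of steps.

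\begin{lemma}
    \label{lem:odds}
    Let $1\leq y\leq y'\leq1/c$ and $m\geq1$.
    For any test, $p=\sigma_y^m(S,Y)$ and $p'=\sigma_{y'}^m(S,Y)$ satisfy $p'(1-p)\geq (y'/y)\,p(1-p')$.
\end{lemma}
\begin{proof}
Let $\xi=\ln y$.
It suffices to show $dp/d\xi\geq p(1-p)$.
Suppose first that $m=1$.
If $S\cap Y\neq\emptyset$, only a copy can fail the test, so $1-p$ is proportional to $1/y$ and $dp/d\xi=1-p$.
If $S\cap Y=\emptyset$, the steps that pass are the copies and infections with $u\in S$ and $v\in Y$, so $p$ is proportional to $y$ and $dp/d\xi=p$.

For general $m$, let $p_i$ be the probability of passing given all steps but the $i$-th.
This is the probability of a test on a single step.
By the product rule and the Efron--Stein inequality,
$dp/d\xi\geq\sum_i\Exp[p_i(1-p_i)]\geq p(1-p)$.
\end{proof}

\paragraph{Circuits.}
Suppose that a nondeterministic circuit accepts a nonempty set of pairs $(A,z)$, where $A\in\MM$ and $z$ is a bit string.
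The \emph{law of the circuit} is the law of $A$ in a uniformly random accepted pair.
We use two known results.

\begin{fact}[\cite{GS}]
    \label{fact:GS}
    Let $C_1,\ldots,C_d$ be Boolean circuits, with $d$ odd.
    Let $f(A)$ be the median over $i$ of the number of strings $u$ such that $C_i$ accepts $(A,u)$.
    For $\eta>0$, there is a nondeterministic circuit, of size polynomial in $1/\eta$ and the total size of the $C_i$, that accepts a pair $(A,z)$ with $z$ a positive integer if $z\leq f(A)$, and rejects it if $z>(1+\eta)f(A)$.
\end{fact}

This is the set lower bound protocol, run for a majority of the indices $i$, with the error reduced until one choice of the verifier's coins works for all inputs.

\begin{fact}[Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}]
    \label{fact:DKW}
    The empirical distribution function of $m$ independent copies of a real random variable is everywhere within $a$ of the true one, with probability at least $1-2e^{-2ma^2}$.
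\end{fact}

\section{Compression}
\label{sec:compress}

\begin{theorem}
    \label{thm:compress}
    Let $k\geq1$, $0<\gamma\leq1$, $0<\delta\leq1/2$, and $1\leq y\leq(1+\gamma)y\leq1/c$.
    There is a nondeterministic circuit of size $\poly(n,k,1/\gamma,\log(1/\delta))$ whose law $\nu$ satisfies
    \[
        \sigma_y^{2^k}\ \preceq_\delta\ \nu\ \preceq_\delta\ \sigma_{(1+\gamma)y}^{2^k}.
    \]
\end{theorem}

We use the room between the two fitness values to perturb the process at every time scale, and it is the perturbed process that we compress.

\paragraph{The tree process.}
Let
\[
    \kappa=\tfrac13\ln(1+\gamma),\qquad t^*=\frac{\kappa}{3k}\leq\frac14,\qquad h=\frac{t^*}{k+1}.
\]
Let $q$ be the probability density on $[0,h]$ proportional to $e^{-L|\theta-h/2|}$, where $L\geq2/h$ is chosen later.
Then
\[
    q\leq L,\qquad |q'|=Lq\ \text{ almost everywhere},\qquad q_0:=q(0)=q(h)\leq Le^{-Lh/2}.
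\]
Take the complete ordered 4-ary tree of height $k$, and write $I1,\ldots,I4$ for the children of node $I$.
Every node has a \emph{shift} $\theta_I$ with density $q$.
A node of height~0 has a step $A_I$ with law $\sigma_{ye^\kappa}$, and every other node has a number $\tau_I$ uniform in $[0,1]$.
All these variables are independent.
For $t\geq0$, let $Z_I(t)=A_I$ at height~0, and otherwise
\[
    Z_I(t)=Z_{I1}(t+\theta_{I1})\,Z_{I2}(t+\theta_{I2})\ \vee\ \mathbf 1[\tau_I\leq t]\;Z_{I3}(t+\theta_{I3})\,Z_{I4}(t+\theta_{I4}).
\]
We call the indicator the \emph{switch} of $I$.
The function $Z_I$ is nondecreasing and right-continuous, so it is specified by $n^2$ thresholds, one per entry.

Let $t_I\leq t^*$ be the sum of the shifts on the path from the root to $I$, including both ends.
The \emph{value} of $I$ is $Z_I(t_I)$.
The \emph{output} $X$ is the value of the root, and $\Pi$ is its law.
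In words, a node of height $j$ represents $2^j$ steps, and with small probability it is merged with an independent run of the same length.

\paragraph{The skeleton.}
The \emph{environment} of $I$ consists of $\theta_I$ and the variables of all nodes outside the subtree of $I$.
It is independent of the function $Z_I$.
It determines $t_I$, and a map $\varphi_I$ of the form $A\mapsto O\vee PAQ$, with $O,P,Q\in\MM$, such that $X=\varphi_I(Z_I(t_I))$.

We would like to single out the nodes whose effect on $X$ is unlikely given their environment, by a rule that is easy to evaluate.
For each height $j\geq1$, fix $O(n^2+\log k)$ \emph{reference samples} of the function $Z$ at that height, such that for all $t$, all maps $\varphi$ of the above form, and all $o\in\MM$, the frequency of the event $\varphi(Z(t))=o$ among the samples is within $1/8$ of its probability.
Such samples exist.
The indicator of this event is the difference of the indicators of $\varphi(Z(t))\geq o$ and $\varphi(Z(t))>o$, and both are nondecreasing in $t$.
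So we can apply Fact~\ref{fact:DKW} and a union bound over the $k2^{4n^2}$ choices of $(j,\varphi,o)$.

The root is always \emph{marked}.
Any other node $I$ of positive height is marked if the frequency of $\varphi_I(Z(t_I))=X$ among the reference samples of its height is below $3/8$.
Thus the conditional probability of the observed output, given the environment of $I$, is
\begin{equation}
    \label{eq:marks}
    \text{less than $1/2$ if $I$ is marked,\qquad at least $1/4$ if it is not.}
\end{equation}
The \emph{skeleton} $\TT$ is the set of nodes all of whose proper ancestors are marked.
Its leaves of positive height are called \emph{tips}.

We need a slightly larger measure of size than $|\TT|$.
A node $I$ of positive height in the subtree of $H$ is \emph{sensitive for $H$} if the observed value of $H$ has conditional probability less than $1/2$ given the environment of $I$.
This depends only on $t_H$ and the variables in the subtree of $H$.
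By~\eqref{eq:marks}, a marked non-root node in the subtree of $H$ is sensitive for $H$.
Let $N_H$ be the number of nodes sensitive for $H$, and let
\[
    W=\sum_{H\in\TT}(1+4N_H)\ \geq\ |\TT|.
\]

The proof of Theorem~\ref{thm:compress} uses three lemmas.
The first says that the skeleton is small on average, even when we condition on a monotone event of exponentially small probability.

\begin{lemma}
    \label{lem:size}
    There is $\Lambda_0=\poly(n,k,L)\geq1$ such that for every increasing or decreasing set $\EE\subseteq\MM$,
    \[
        \Exp[W;X\in\EE]\leq\Lambda_0\Pi(\EE)+\delta_1,
        \qquad\text{where }\delta_1=\Lambda_0 2^{n^2}4^kq_0.
    \]
\end{lemma}

The reason is that sensitive nodes can be charged to switches that change the output.
The output can change only $n^2$ times as the shift of the root grows, so for a random shift there are few such switches.

Let $0<\eta<1/100$ be a parameter, and put $\Lambda=\Lambda_0/\eta$ and $s=\lceil\Lambda/\eta\rceil$.
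We call $o\in\MM$ \emph{regular} if $\Pi(o)>0$ and $\Exp[W;X=o]\leq\Lambda\Pi(o)$.

We want to draw the functions $Z_I$ at the tips from short stored lists.
To treat all heights alike, define a \emph{token} to be a $k$-tuple of independent copies of $Z$, one for each positive height, and let $\lambda$ be its law.
The token of node $I$ is $Z_I$, completed with independent copies for the other heights.
We count these copies among the variables of $I$.

By~\eqref{eq:marks}, no single tip needs an unusual token.
But several tips might need an unusual \emph{combination} of tokens, and the tokens themselves influence which nodes are tips.
The second lemma rules this out.

\begin{lemma}
    \label{lem:spread}
    Let $o$ be regular and $\beta>0$.
    For $1\leq j\leq s$, let $\BB_j$ be a set of $j$-tuples of tokens with $\lambda^{\otimes j}(\BB_j)\leq\beta^j$.
    The probability that $X=o$, $W\leq s$, and for some $j$ there are $j$ tips whose tokens, read from left to right, form a tuple in $\BB_j$, is at most $4\Lambda s^2\beta\,\Pi(o)$.
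\end{lemma}

Now draw $s$ \emph{lists} of $m$ independent tokens each, and consider the following \emph{simulation}.
Choose a candidate skeleton $T$ with at most $s$ nodes, each candidate with probability $2^{-s}$, and abort with the remaining probability.
(This is possible because listing the nodes in preorder, with one bit to tell leaves from internal nodes, is a prefix-free code.)
Sample the shifts of all nodes of $T$, the numbers $\tau_I$ of its internal nodes, and the steps at height~0.
Give the $i$-th leaf of positive height a uniformly random token from the $i$-th list.
These data determine the value, the map $\varphi_I$, and the mark of every node of $T$.
Return the output if the marks show that $T$ is the skeleton, and abort otherwise.

Let $\widehat\Pi(o)$ be $2^s$ times the probability that the simulation returns $o$, given the lists.

\begin{lemma}
    \label{lem:lists}
    There is $m=\poly(s)$ such that, for each $o\in\MM$, the following holds with probability at least $0.8$ over the lists.
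    If $o$ is regular then $|\widehat\Pi(o)-\Pi(o)|\leq21\eta\Pi(o)$, and otherwise $\widehat\Pi(o)\leq10\Pi(o)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:compress} (Assuming Lemmas~\ref{lem:size} and~\ref{lem:lists})}

We first show that
\begin{equation}
    \label{eq:sandwich}
    \sigma_{ye^\kappa}^{2^k}\preceq\Pi\preceq\sigma_{ye^{2\kappa}}^{2^k}.
\end{equation}
Turning all switches off gives the left inequality.
For the right one, replace every switch by $\mathbf 1[\tau_I\leq t^*]$, which can only increase the output.
Let $\pi_j$ be the resulting law at height $j$.
If a test has probability $p$ under $\pi_j*\pi_j$, then it has probability $p+t^*p(1-p)$ under $\pi_{j+1}$.
This map multiplies the odds by at most $(1+t^*)/(1-t^*)\leq e^{\kappa/k}$.
By~\eqref{eq:conv}, Lemma~\ref{lem:odds} and induction, $\pi_j\preceq\sigma_{ye^{\kappa+j\kappa/k}}^{2^j}$, which proves~\eqref{eq:sandwich}.

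Let $\eta$ be a small constant times $\kappa$, and $\delta_2$ a small constant times $\delta$.
Since $q_0$ decays exponentially in $Lh$, we can choose $L=\poly(n,k,1/\gamma,\log(1/\delta))$ so that $\delta_1\leq\delta_2$.
Then $s$ and $m$ are polynomial as well.

Take an odd number $O(n^2)$ of independent collections of lists, and let $\widetilde\Pi(o)$ be the median of the estimates $\widehat\Pi(o)$.
By a Chernoff bound and a union bound, we can fix the lists so that $\widetilde\Pi(o)$ satisfies the bounds of Lemma~\ref{lem:lists} for all $o$.
Let $\EE$ be increasing or decreasing.
By Lemma~\ref{lem:size}, the non-regular elements of $\EE$ have total probability at most $\Exp[W;X\in\EE]/\Lambda\leq\eta\Pi(\EE)+\delta_2$.
Therefore
\begin{equation}
    \label{eq:weights}
    \Big|\sum_{o\in\EE}\widetilde\Pi(o)-\Pi(\EE)\Big|=O\big(\eta\Pi(\EE)+\delta_2\big).
\end{equation}

Next we pass to finite precision.
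The simulation uses real numbers only in polynomially many comparisons, each between some $t_I$ and either $\tau_I$ or a stored threshold.
In each comparison the two sides are independent, and $t_I$ has density at most $L$.
So if we round the thresholds, and sample all variables with accuracy $2^{-b}$, the law of the result changes by at most $2^{-b}$ times a polynomial.
For a polynomial $b$, each estimate changes by at most $\delta_22^{-n^2}$, and~\eqref{eq:weights} remains true.

The simulation is now a circuit of polynomial size with random input bits.
Up to a common power of~2, each estimate counts the inputs on which such a circuit returns $o$.
Fact~\ref{fact:GS} gives a nondeterministic circuit whose number of accepted pairs $(o,z)$ is proportional to $\widetilde\Pi(o)$, up to a factor $1+\eta$.
Let $\nu$ be its law.

Apply~\eqref{eq:weights} to the set of matrices that pass a test $(S,Y)$, and to its complement.
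It follows that $\nu(S,Y)$ is within $O(\delta_2)\leq\delta$ of a number whose odds are within a factor $1+O(\eta)\leq e^\kappa$ of the odds of $\Pi(S,Y)$.
By~\eqref{eq:sandwich} and Lemma~\ref{lem:odds}, that number lies between $\sigma_y^{2^k}(S,Y)$ and $\sigma_{ye^{3\kappa}}^{2^k}(S,Y)$.
Since $e^{3\kappa}=1+\gamma$, the theorem follows.
\qed

\subsection{Proof of Lemma~\ref{lem:size}: Size of the Skeleton}

Fix a node $H$, and denote its value by $X_H$.
In the two claims below, probabilities are conditional on the variables outside the subtree of $H$.
Thus $a=t_H-\theta_H$ is fixed, and $\theta_H$ is random.
For a node $I$ of positive height in the subtree of $H$, let $X_{H,I}^0\leq X_{H,I}^1$ be the values of $H$ when the switch of $I$ is forced off and on.
For $\CC\subseteq\MM$, define
\begin{align*}
    F_H(\CC)&=\sum_I\Pr\big[X_{H,I}^0\neq X_{H,I}^1,\text{ and at least one of the two is in }\CC\big],\\
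    F_H^{\mathrm{in}}(\CC)&=\sum_I\Pr\big[X_{H,I}^0\notin\CC,\ X_{H,I}^1\in\CC\big].
\end{align*}

\begin{claim}
    \label{clm:sensitive}
    $\Exp[N_H;X_H\in\CC]\leq8F_H(\CC)$.
\end{claim}
\begin{proof}
Fix $I$, its environment, and $A\in\MM$.
The value of $H$ is a function $\psi$ of the value of $I$.
The two products $U,U'$ in the definition of $Z_I(t_I)$ are independent and identically distributed, and $X_{H,I}^0=\psi(U)$, $X_{H,I}^1=\psi(U\vee U')$.
Let $p=\Pr[\psi(U)=A]$, and let $f$ be the probability that $\psi(U)$ and $\psi(U\vee U')$ differ and one of them is $A$.

Suppose that $\psi(U)=A\neq\psi(U')$.
Then either $\psi(U)=A\neq\psi(U\vee U')$, or $\psi(U')\neq A=\psi(U\vee U')$.
Exchanging $U$ and $U'$ in the second case shows that $p(1-p)\leq f$.

The switch is on with probability $t_I\leq1/4$, so $\bar p=\Pr[X_H=A]$ satisfies $3p/4\leq\bar p\leq p+f$.
If $\bar p<1/2$, then $p<2/3$, hence $p\leq3f$ and $\bar p\leq4f$.
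So the probability that $X_H=A$ and $I$ is sensitive for $H$ is at most $4f$.
Now average over the environment and sum over $I$ and $A\in\CC$.
Each event in the definition of $F_H(\CC)$ is counted at most twice.
\end{proof}

\begin{claim}
    \label{clm:flux}
    Suppose that $A\leq B\leq A'$ and $A,A'\in\CC$ imply $B\in\CC$.
    Then
    \[
        F_H(\CC)\leq n^2\big(L\Pr[X_H\in\CC]+q_0+F_H^{\mathrm{in}}(\CC)\big).
    \]
    If $\CC$ is increasing or decreasing, the last term can be omitted.
\end{claim}
\begin{proof}
Consider the path $\theta\mapsto Z_H(a+\theta)$ on $[0,h]$.
It is nondecreasing, so it has at most $n^2$ jumps, and almost surely each jump is caused by a single switch.
The switch of $I$ turns on at $\theta=\tau_I-(t_I-\theta_H)$.
Given all variables other than $\tau_I$ and $\theta_H$, this point has density~1 on $[0,h]$.
Integrating over it gives the Margulis--Russo formula: for $A\neq A'$,
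\[
    \sum_I\Pr[X_{H,I}^0=A,\ X_{H,I}^1=A']
    =\Exp\sum_\theta q(\theta),
\]
where the sum on the right is over the points at which the path jumps from $A$ to $A'$.

The set $J$ of points at which the path lies in $\CC$ is an interval, and every jump that starts or ends in $\CC$ lies in its closure.
If $\theta$ and $\theta_0$ are in this closure, then $q(\theta)\leq q(\theta_0)+L\int_Jq$.
Moreover $\Exp\int_Jq=\Pr[X_H\in\CC]$.
Let $\theta_0$ be the left end of $J$.
Either $\theta_0=0$, or the path enters $\CC$ at $\theta_0$, so $\Exp[q(\theta_0);J\neq\emptyset]\leq q_0+F_H^{\mathrm{in}}(\CC)$.
This proves the first statement.
If $\CC$ is increasing or decreasing, a nonempty $J$ contains $h$ or $0$, and we take that point as $\theta_0$.
\end{proof}

Let $F=F_\rt(\EE)$.
Since $|\TT|\leq5+4N_\rt$, the two claims applied to the root give
\begin{equation}
    \label{eq:first}
    F\leq n^2\big(L\Pi(\EE)+q_0\big),
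    \qquad
    \Exp\big[|\TT|;X\in\EE\big]\leq5\Pi(\EE)+32F.
\end{equation}

Now fix any node $H$ and any $o\in\EE$.
The variables outside the subtree of $H$ determine the set $\CC=\varphi_H^{-1}(o)$, which satisfies the hypothesis of Claim~\ref{clm:flux} because $\varphi_H$ is monotone.
They also determine whether all proper ancestors of $H$ would be marked if the output were $o$.
We apply the two claims when this is so, and average:
\[
    \Exp[N_H;H\in\TT,X=o]
    \leq8n^2\Big(L\Pr[H\in\TT,X=o]+q_0+\sum_{I}\Pr\big[X_{\rt,I}^0\neq o=X_{\rt,I}^1\big]\Big),
\]
where $I$ ranges over the nodes of positive height in the subtree of $H$.
There are fewer than $4^{k+1}$ nodes $H$, and each such $I$ lies in the subtrees of at most $k$ of them.
Summing over $H$ and $o\in\EE$,
\[
    \Exp\Big[\sum_{H\in\TT}N_H;X\in\EE\Big]
    \leq8n^2\Big(L\Exp\big[|\TT|;X\in\EE\big]+2^{n^2}4^{k+1}q_0+kF\Big).
\]
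Together with~\eqref{eq:first}, this proves the lemma with $\Lambda_0=O(n^4L(L+k))$.
\qed

\subsection{Proof of Lemma~\ref{lem:spread}: Tokens at the Tips}

Fix $j$, and let $\FF$ be the event in the lemma for this $j$.
Write $\Pr[\FF]=p\,\Pi(o)$.
It suffices to show that $p\leq4\Lambda s\beta$, so assume $p>0$.
On $\FF$, let $I_1,\ldots,I_j$, from left to right, be the lexicographically first tips that witness the event, and let $x_1,\ldots,x_j$ be their tokens.

All entropies $\mathbf H$ and mutual informations $\mathbf I$ below are conditional on $\FF$.
We write $\mathbf D(x\mid U)$ for the expected relative entropy, with respect to $\lambda$, of the law of $x$ given $U$ and $\FF$.
The tuple $(x_1,\ldots,x_j)$ always lies in $\BB_j$, so by the chain rule
\begin{equation}
    \label{eq:KL}
    j\ln(1/\beta)\leq\sum_{i=1}^j\mathbf D(x_i\mid x_1,\ldots,x_{i-1}).
\end{equation}
Let $K_i$ consist of the node $I_i$ and the variables of all nodes that precede it in preorder.
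Let $P_i=(I_1,\ldots,I_{i-1})$.
Together, $K_i$ and $P_i$ determine $x_1,\ldots,x_{i-1}$.
Hence
\begin{equation}
    \label{eq:split}
    \mathbf D(x_i\mid x_1,\ldots,x_{i-1})\leq\mathbf D(x_i\mid K_i,P_i)=\mathbf D(x_i\mid K_i)+\mathbf I(x_i;P_i\mid K_i).
\end{equation}
The first term measures how unusual a single token is.
The second measures how much the token affects the choice of the earlier tips.

\begin{claim}
    $\mathbf D(x_i\mid K_i)\leq\ln(4\Lambda/p)$.
\end{claim}
\begin{proof}
Let $\cA_I$ be the event that $I$ would be a tip if the marks were computed with $o$ in place of $X$.
It is determined by the environment of $I$.
By the choice of the reference samples, on $\cA_I$ the output is $o$ with conditional probability at least $1/4$.
Since $o$ is regular,
\[
    M:=\sum_I\Pr[\cA_I]\leq4\Exp\big[|\TT|;X=o\big]\leq4\Lambda\Pi(o).
\]
Let $\omega$ denote the collection of all variables.
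Consider the law on pairs $(I,\omega)$ that selects $I$ with probability $\Pr[\cA_I]/M$, and then samples $\omega$ conditionally on $\cA_I$.
Under this law, the token of $I$ has law $\lambda$ and is independent of $I$ and its environment.
The law of $(I_i,\omega)$ given $\FF$ has density at most $M/\Pr[\FF]\leq4\Lambda/p$ with respect to it, and so has relative entropy at most $\ln(4\Lambda/p)$.
Since $K_i$ is a function of $I_i$ and its environment, the claim follows from data processing and the chain rule.
\end{proof}

\begin{claim}
    $\sum_{i=1}^j\mathbf I(x_i;P_i\mid K_i)\leq(j-1)\ln s$.
\end{claim}
\begin{proof}
Let $i<j$.
The tip $I_i$ lies in the subtree of a node $H$ that is a left sibling of $I_{i+1}$ or of one of its ancestors.
Either $I_i=H$, or the parent of $I_i$ is marked and hence sensitive for $H$.
This leaves at most $1+4N_H$ candidates for each such $H$, and $K_{i+1}$ determines them.
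All these nodes $H$ belong to $\TT$, so there are at most $W\leq s$ candidates in total.
Therefore $\mathbf H(I_i\mid K_{i+1})\leq\ln s$.

Let $h_i=\mathbf H(P_i\mid K_i)$.
The pair $(K_{i+1},I_i)$ determines $(K_i,x_i)$, so
\[
    h_{i+1}=\mathbf H(I_i\mid K_{i+1})+\mathbf H(P_i\mid K_{i+1},I_i)
    \leq\ln s+\mathbf H(P_i\mid K_i,x_i)
    =\ln s+h_i-\mathbf I(x_i;P_i\mid K_i).
\]
Sum over $i<j$, and use $h_1=0$ and $\mathbf I(x_j;P_j\mid K_j)\leq h_j$.
\end{proof}

Substituting the two claims in~\eqref{eq:split} and~\eqref{eq:KL} gives $1/\beta\leq4\Lambda s/p$, as required.
\qed

\subsection{Proof of Lemma~\ref{lem:lists}: Accuracy of the Simulation}

Fix $o$.
For $0\leq\ell\leq s$, let
\[
    g_\ell(x_1,\ldots,x_\ell)=\sum_T\Pr\big[\TT=T,\ X=o\ \big|\ \text{the tips of $T$ have tokens }x_1,\ldots,x_\ell\big],
\]
where $T$ ranges over the candidate skeletons with at most $s$ nodes and exactly $\ell$ tips.
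View $g=\sum_\ell g_\ell$ as a function of $s$ independent tokens.
Then $\widehat\Pi(o)$ is the average of $g$ over the $m^s$ ways to select one token from each list.
In particular,
\[
    \Exp\widehat\Pi(o)=\Exp g=\Pr\big[X=o,\ |\TT|\leq s\big]\leq\Pi(o).
\]
If $o$ is not regular, Markov's inequality completes the proof.

Suppose that $o$ is regular, and let $\Delta=4s^5$.
For a nonempty $Q\subseteq\{1,\ldots,\ell\}$, call the tuple $x_Q=(x_i)_{i\in Q}$ \emph{heavy for $(\ell,Q)$} if $\Exp[g_\ell\mid x_Q]>\Delta^{|Q|}\Pi(o)$.
These tuples have measure at most $\Delta^{-|Q|}$.
So the set $\BB_j$ of $j$-tuples that are heavy for some $(\ell,Q)$ has measure at most $s^{j+1}\Delta^{-j}\leq(s^2/\Delta)^j$.

Let $g'_\ell$ be zero if some $x_Q$ is heavy for $(\ell,Q)$, and equal to $g_\ell$ otherwise.
Let $g'=\sum_\ell g'_\ell$.
By regularity and Lemma~\ref{lem:spread} with $\beta=s^2/\Delta$,
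\[
    \Pi(o)-\Exp g'\leq\Pr[X=o,\ W>s]+\frac{4\Lambda s^4}{\Delta}\Pi(o)\leq\frac{2\Lambda}{s}\Pi(o)\leq2\eta\Pi(o).
\]

The truncation ensures that $\Exp[g'\mid x_Q]\leq(s+1)\Delta^{|Q|}\Pi(o)$ for every $Q\subseteq\{1,\ldots,s\}$.
Let $\widehat\Pi'$ be the average of $g'$ over all selections from the lists.
Two independent uniform selections agree exactly on the set $Q$ of lists with probability at most $m^{-|Q|}$.
Hence
\[
    \operatorname{Var}\widehat\Pi'
    \leq\sum_{Q\neq\emptyset}m^{-|Q|}\Exp\Big[\Exp[g'\mid x_Q]^2\Big]
    \leq(s+1)\big((1+\Delta/m)^s-1\big)\Pi(o)^2.
\]
As $1/\eta\leq s$, this is at most $\eta^2\Pi(o)^2/10$ for some $m=\poly(s)$.
By Chebyshev's inequality, $\widehat\Pi'$ lies between $(1-3\eta)\Pi(o)$ and $(1+\eta)\Pi(o)$ with probability at least $0.9$.
The remainder $\widehat\Pi(o)-\widehat\Pi'$ is nonnegative and has mean at most $2\eta\Pi(o)$, so it is at most $20\eta\Pi(o)$ with probability at least $0.9$.
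A union bound gives the lemma.
\qed

\section{Upper Bound for General Graphs}
\label{sec:upper}

Theorem~\ref{thm:compress} says that small circuits exist, but not how to find them.
We guess one circuit for each time scale, and check that its law dominates the square of the previous law.
Any sequence that passes the checks bounds the fixation probability from above.
Raising the fitness slightly at each scale leaves enough room to carry out the checks by approximate counting.
We need the following form of Sipser's hashing argument~\cite{Sipser,Stockmeyer}.

\begin{lemma}
    \label{lem:compare}
    Let $U_\alpha,U'_\alpha\subseteq\{0,1\}^m$, for $\alpha\in\{0,1\}^m$, be two families of sets given by nondeterministic circuits, and let $1/\gamma$ be given in unary.
    There is a $\Sigma_3^p$ predicate that is true if $(1+\gamma)|U_\alpha|\leq|U'_\alpha|$ for all $\alpha$, and false if $|U_\alpha|>|U'_\alpha|$ for some $\alpha$.
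\end{lemma}
\begin{proof}
Replace each set by its $d$-th Cartesian power, where $d=\poly(m/\gamma)$ satisfies $(1+\gamma)^d\geq16t^2$ for $t=4md$.
An \emph{$\ell$-hash} is a $t$-tuple of linear maps from $\mathbb F_2^{md}$ to $\mathbb F_2^\ell$.
It \emph{separates} $U$ if every element of $U$ avoids all collisions within $U$ under at least one of the maps.
For our sets this is a coNP property.
If some $\ell$-hash separates $U$, then $|U|\leq t2^\ell$.
If $|U|\leq2^{\ell-1}$, then a random $\ell$-hash fails to separate $U$ with probability at most $2^{md-t}<2^{-m}$.

The predicate asserts that there are $\ell$-hashes $f_\ell$, for $1\leq\ell\leq md+1$, with the following property.
For every $\alpha$, either $U_\alpha$ is empty, or there is an $\ell$ such that $f_\ell$ separates $U_\alpha$ and no $\ell'$-hash separates $U'_\alpha$, where $\ell'=\ell+1+\lceil\log_2t\rceil$.
Since $\ell$ takes polynomially many values, this property is in $\Pi_2^p$.

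If it holds, then every nonempty $U_\alpha$ has $|U_\alpha|\leq t2^\ell\leq2^{\ell'-1}<|U'_\alpha|$.
Conversely, suppose that $16t^2|U_\alpha|\leq|U'_\alpha|$ for all $\alpha$.
By a union bound, we can choose $f_\ell$ to separate all $U_\alpha$ of size at most $2^{\ell-1}$.
For a nonempty $U_\alpha$, the least $\ell$ with $|U_\alpha|\leq2^{\ell-1}$ has $t2^{\ell'}<16t^2|U_\alpha|\leq|U'_\alpha|$, so no $\ell'$-hash separates $U'_\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume $\emptyset\neq S\neq V$.
Exchanging the two types gives $\rho_G^S(r)=1-\rho_G^{V\setminus S}(1/r)$, so we may also assume $r\geq1$.
We abbreviate $\rho_G^S$ to $\rho$.

\paragraph{Parameters.}
Choose a rational $y_0$ with $r\leq y_0^2\leq(1+\epsilon/4)r$, and let $c=1/(2y_0)$.
For an integer $k$ specified below, put
\[
    \gamma=\frac{\epsilon}{20(k+2)},\qquad\delta=4^{-k},\qquad y_i=(1+\gamma)^iy_0\quad(0\leq i\leq2k+3).
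\]
Then $y_{2k+3}^2\leq(1+\epsilon)r$, and in particular all $y_i\leq1/c$.

Let $p_*=(c^2w_{\min}/n)^n$, where $w_{\min}$ is the least positive weight.
A sequence of $n-1$ copies along a spanning out-tree gives every vertex the type of the root, and has probability at least $p_*$.
So $p_*\leq\rho(y_i^2)\leq1-p_*$, and from any state the process ends within $n$ steps with probability at least $p_*$.
Choose $k=O(\log(n/(\epsilon p_*)))$, which is polynomial in the input size, such that
\[
    (1-p_*)^{\lfloor2^k/n\rfloor}\leq2^{-k}\leq\gamma p_*^2/2.
\]
Write $a_i=\sigma_{y_i}^{2^k}(S,V)$.
By the choice of $k$, and by Lemma~\ref{lem:odds} with $m\to\infty$,
\begin{equation}
    \label{eq:grid}
    \rho(y_i^2)\leq a_i\leq\rho(y_i^2)+2^{-k},
    \qquad
    \rho(y_{i+1}^2)-\rho(y_i^2)\geq\gamma p_*^2\geq2^{1-k}.
\end{equation}

\paragraph{Comparing two laws.}
Let $p$ and $p'$ be the probabilities of a test under the laws of two given circuits.
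The inequality $p\leq p'+\delta$ is equivalent to
\begin{equation}
    \label{eq:check}
    p(1-p')\leq(1-p)p'+\delta.
\end{equation}
After clearing denominators, each side is the size of a set accepted by a nondeterministic circuit, built from Cartesian products and disjoint unions.
We apply Lemma~\ref{lem:compare} to these sets, with the test as the index $\alpha$, and call the resulting predicate the \emph{check}.
If the check succeeds, then $p\leq p'+\delta$ for every test considered.

Conversely, suppose that for every test considered there are $p_0,p_1\in[0,1]$ with
\begin{equation}
    \label{eq:room}
    p\leq p_0+\delta/6,\qquad p'\geq p_1-\delta/6,\qquad(1+\gamma)p_0(1-p_1)\leq(1-p_0)p_1.
\end{equation}
Then $p(1-p')\leq p_0(1-p_1)+\delta/3$ and $(1-p_0)p_1\leq(1-p)p'+\delta/3$.
So~\eqref{eq:check} holds with a factor $1+\gamma$ to spare, and the check succeeds.

\paragraph{Certificates.}
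Let $\nu_0=\sigma_{y_1}$.
Its probabilities are explicit rationals, so it is the law of a small circuit that we can construct.
Call a multiple $z\in[0,1]$ of $\delta$ \emph{certified} if there are circuits with laws $\nu_1,\ldots,\nu_k$ that pass the checks for
\[
    \nu_{j-1}*\nu_{j-1}\preceq_\delta\nu_j\quad(1\leq j\leq k)
    \qquad\text{and}\qquad
    \nu_k(S,V)\leq z+\delta.
\]
The size allowed is the bound of Theorem~\ref{thm:compress} for $k$, $\gamma$ and $\delta/12$.
Note that $\nu*\nu$ is the law of a circuit whenever $\nu$ is.
In the last check, which concerns a single test, $z$ is represented by the law that gives the all-ones matrix with probability $z$ and the zero matrix otherwise.
The circuits, and a witness that each accepts some pair, can be guessed together with the hashes.
So being certified is a $\Sigma_3^p$ property.

If $z$ is certified, then~\eqref{eq:conv} and induction give $\sigma_{y_1}^{2^j}\preceq_{(2^j-1)\delta}\nu_j$.
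By~\eqref{eq:grid},
\[
    z\geq a_1-2^k\delta\geq\rho(y_1^2)-2^{-k}\geq\rho(y_0^2)\geq\rho(r).
\]

On the other hand, every multiple $z$ of $\delta$ in $[a_{2k+2},1]$ is certified.
Indeed, Theorem~\ref{thm:compress} provides circuits with
\[
    \sigma_{y_{2j}}^{2^j}\ \preceq_{\delta/12}\ \nu_j\ \preceq_{\delta/12}\ \sigma_{y_{2j+1}}^{2^j}
    \qquad(1\leq j\leq k).
\]
Then $\nu_{j-1}*\nu_{j-1}\preceq_{\delta/6}\sigma_{y_{2j-1}}^{2^j}$.
By Lemma~\ref{lem:odds}, condition~\eqref{eq:room} holds for the $j$-th check, with $p_0$ and $p_1$ the probabilities of the test under $\sigma_{y_{2j-1}}^{2^j}$ and $\sigma_{y_{2j}}^{2^j}$.
It holds for the last check with $p_0=a_{2k+1}$ and $p_1=a_{2k+2}$.

In particular, 1 is certified and 0 is not.
Binary search, with $2k$ oracle calls, finds a certified $z$ such that $z-\delta$ is not certified.
By~\eqref{eq:grid},
\[
    \rho(r)\leq z\leq a_{2k+2}+\delta\leq\rho(y_{2k+3}^2)\leq\rho\big((1+\epsilon)r\big),
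\]
so $z$ is a valid output.
\qed

\subsection{Proof of Corollary~\ref{cor:typical}}

We may assume $S\neq\emptyset$.
The function $f(x)=\ln\rho_G^S(e^x)$ is nondecreasing.
By the spanning tree argument above, on $|x|\leq1+\ln R$ it takes values in $[-D,0]$, where $D=n\ln(enR/w_{\min})$.
Hence
\[
    \int_{-\ln R}^{\ln R}\big(f(x+\epsilon)-f(x-\epsilon)\big)\,dx\leq2\epsilon D.
\]
For $\epsilon\leq\eta^2/(2D)$, the integrand exceeds $\eta$ on a set of measure at most $\eta$.
At $x=\ln r$, both $f(x)$ and the logarithm of any valid output lie between $f(x-\epsilon)$ and $f(x+\epsilon)$.
\qed

\section{Hardness}
\label{sec:hard}

In this section we use the dual process~\cite{Harris}, obtained by reading copies and infections backwards, in continuous time.
Its state is a nonempty set $D_t$ of \emph{occupied} vertices.
An occupied vertex $v$ \emph{fires} at $u\neq v$ at rate $rw(u,v)$.
When it does, $u$ becomes occupied, and $v$ is vacated with probability $1/r$.
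If $D_0=V$, then $\Pr[S\cap D_t\neq\emptyset]$ is the probability that the mutation started from $S$ is present at time $t$.
Therefore
\begin{equation}
    \label{eq:dual}
    n\rho_G(r)=\lim_{t\to\infty}\Exp|D_t|.
\end{equation}
We build a graph in which $D_t$ is nearly always a subset of two vertices $a$ and $z$.
To vacate $a$, the process must guess a vertex cover, and it pays a small factor for each vertex in the cover.

\subsection{Proof of Theorem~\ref{thm:hard}}

Take an instance of \textsc{Vertex Cover} with $N$ vertices, none isolated, $m$ edges, and budget $1\leq b\leq N$.
Let $b^*$ be the size of a smallest cover.
Put $\alpha=0.01\lceil2r_2\rceil^{-(m+N+1)}$, and choose a polynomially bounded $M$ with $m^2r_1^{-M}\leq\alpha^{2b+2}$.

The graph $G$ has vertices $a,z,f_1,\ldots,f_M$, a vertex $x_i$ for each vertex $i$ of the instance, and a vertex $y_e$ for each edge $e$.
In the table below, $v\Rightarrow u$ refers to the weight $w(u,v)$, and $B$ is a large integer.
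\[
\begin{array}{ll@{\qquad\qquad}ll}
    a\Rightarrow f_1 & 1 & y_e\Rightarrow x_i\ \ (i\in e) & B^2\\
    f_j\Rightarrow f_{j+1}\ \ (j<M) & B^{j+2} & x_i\Rightarrow a & B\\
    f_M\Rightarrow y_e & B^{M+2} & x_i\Rightarrow z & \alpha^2B\\
    z\Rightarrow a & \alpha^{2b+1}
\end{array}
\]
The graph is strongly connected.
Dividing all weights by a common constant and adding self-loops makes $w$ stochastic.
This only changes the unit of time, so we work with the weights in the table.
Assign level~0 to $a$ and $z$, level~1 to the $x_i$, level~2 to the $y_e$, and level $j+2$ to $f_j$.
Fix $r\in[r_1,r_2]$, any nonempty $D_0$, and $T=\alpha^{-2b-2}$.

\paragraph{An idealized process.}
Suppose that only vertices of the highest occupied level fire, and that firings above level~0 take no time.
A firing of $a$ then starts an excursion.
Each occupied vertex fires a geometric number of times, with mean $r$, before it is vacated.
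So the total number of firings of $f_M$ in the excursion is geometric with mean $r^M$, and each of them picks a uniformly random edge.
A given edge is missed with probability at most $mr^{-M}$, so some edge is missed with probability at most $\alpha^{2b+2}$.

Next the $y_e$ fire.
If no edge was missed, the $x_i$ that become occupied form a vertex cover.
For $a$ to be vacant at the end of the excursion, all of them must fire only at $z$.
The probability $p$ of this outcome thus satisfies
\[
    (2r)^{-(m+N+1)}\alpha^{2b^*}\ \leq\ p\ \leq\ \alpha^{2b^*}+\alpha^{2b+2}.
\]
For the lower bound, let $a$ be vacated when it fires, let each occupied $y_e$ fire once, into a fixed smallest cover, and let each occupied $x_i$ fire once, at $z$.

When one of $a,z$ is vacant, the other is occupied.
So the occupation of each is a two-state Markov chain.
Vertex $a$ is vacated at rate $rp$ and refilled at rate $r\alpha^{2b+1}$.
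Vertex $z$ is vacated at rate $\alpha^{2b+1}$ and refilled at rate at least $\alpha^2/2$.
At time $T$, both chains are within $e^{-1/\alpha}$ of equilibrium.

If $b^*\leq b$, then $a$ is occupied at time $T$ with probability at most $\alpha^{2b+1}/p+e^{-1/\alpha}\leq0.02$, so $\Exp|D_T|\leq1.02$.
If $b^*>b$, then each of $a,z$ is vacant with probability at most $2\alpha+e^{-1/\alpha}$, so $\Exp|D_T|\geq1.95$.

\paragraph{The actual process.}
The expected number of firings of the idealized process up to time $T$ is at most some $C=2^{\poly(N)}$, which does not depend on $B$.
Couple the two processes, using the same Poisson clocks at $a$ and $z$.
While the highest occupied level is positive, the next firing at that level takes expected time at most $1/B$, and a clock of a lower level rings first with probability at most $n^2/B$.
If that does not happen, the firing has the same law as in the idealized process.

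So the two processes agree at time $T$, unless some firing is out of order, or the firings above level~0 take total time more than $B^{-1/2}$, or the clock of $a$ rings in $[T-B^{-1/2},T]$.
These events have total probability $O(Cn^2/\sqrt B)$, which is at most $0.01/n$ for some $B=2^{\poly(N)}$.

Hence $\Exp|D_T|\leq1.1$ if $b^*\leq b$, and $\Exp|D_T|\geq1.9$ otherwise.
Since $D_0$ was arbitrary, the same bounds hold at all later times.
All weights have polynomially many bits, and the theorem follows from~\eqref{eq:dual}.
\qed

\section{Conclusion}
\label{sec:conclusion}

The Moran process on a digraph may need exponential time to end.
Nevertheless, once the fitness is allowed a small tolerance, its fixation probability has a short certificate in the polynomial hierarchy, and can be computed in polynomial time exactly when $\mathrm{P}=\mathrm{NP}$.
The compression theorem uses only two properties of the process: its steps are independent Boolean matrices with an explicit law, and they satisfy Lemma~\ref{lem:odds}.
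It therefore applies to any additive process with these properties.

Three questions remain.
Can the $\Sigma_3^p$ oracle be replaced by an NP oracle, if randomization is allowed?
How much harder does the problem become when the tolerance is exponentially small?
And can certificates like ours be found efficiently on natural classes of digraphs where simulation is too slow?

\end{document}
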